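\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\Err}{\mathrm{Err}}
\newcommand{\Pop}{\mathcal{P}}
\renewcommand{\epsilon}{\varepsilon}

\title{Optimal Tests for Hidden Markov Models in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how well one can decide which of two Hidden Markov Models produced a sequence of observations. We show that the least possible error probability after $n$ observations has a fully polynomial randomised approximation scheme. We prove that the optimal error exponents exist for every pair of models, give a formula for them, and approximate them in randomised polynomial time. Further, we show that the Sequential Probability Ratio Test minimises the expected number of observations up to an additive constant, and we give a polynomial-time monitor that is nearly optimal for all deadlines at once. The number of states is part of the input, and we assume neither ergodicity nor positivity.
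\end{abstract}

\section{Introduction}

A \emph{Hidden Markov Model (HMM)} moves randomly through a finite set of states and emits a letter in every step. An observer sees only the letters. For a minimal example, take two states that are never left:
\[
 q_1 \xrightarrow{\frac34 a,\ \frac14 b} q_1\,, \qquad\qquad q_2 \xrightarrow{\frac14 a,\ \frac34 b} q_2\,.
\]
To tell $q_1$ from $q_2$, the observer should go by the majority of the letters. After $n$ letters this rule errs with probability $(\sqrt3/2)^{n+o(n)}$, and no rule does better. In a general HMM a word can be produced along exponentially many paths, and no such closed form is known.

Choosing between HMMs on the basis of observations is the core task in applications from speech recognition~\cite{Rabiner} to runtime monitoring~\cite{KS}. Two initial distributions $\pi_1,\pi_2$ are \emph{distinguishable} if the error probability can be made arbitrarily small. This is decidable in polynomial time~\cite{CK}. In that case the error decays exponentially, and Kiefer and Sistla~\cite{KS} compute a positive lower bound on the rate. One would like to know the true rate, and more generally how many observations a given error bound requires.

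Darwin and Kiefer~\cite{DK} approach this question through the \emph{Sequential Probability Ratio Test (SPRT)}~\cite{Wald}, which stops when the likelihood ratio of the two models leaves a given interval. They show that the logarithm of this ratio almost surely has an asymptotic slope. The finitely many possible slopes, the \emph{likelihood exponents}, determine the expected running time of the SPRT to first order. They propose these exponents as a measure of how distinguishable two HMMs are, and leave their efficient approximation open. There are algorithms for the closely related Lyapunov exponents~\cite{PJ,JM,SFR}, but they do not run in polynomial time on all inputs. Indeed, a reduction in~\cite{DK} shows that it is PSPACE-hard even to decide whether some likelihood exponent is finite.

We show that this hardness does not extend to the testing problem itself. For arbitrary HMMs we prove the following.
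\begin{enumerate}
\item The optimal error probability after $n$ observations can be approximated with \emph{relative} error~$\epsilon$ in randomised time polynomial in the input size, $n$ and $1/\epsilon$ (Theorem~\ref{thm:fpras}).
\item The optimal exponential decay rates of the two kinds of error exist. They are described by one function~$C$, which can be approximated with additive error~$\epsilon$ in randomised polynomial time (Theorem~\ref{thm:exponent}). The likelihood exponent closest to~$0$ is, up to sign, the first zero of~$C$ (Theorem~\ref{thm:zero}).
\item No sequential test beats the expected running time of the SPRT by more than a constant, unless the two error bounds are extremely unbalanced (Theorem~\ref{thm:sprt}). The tail of its running time can be far from optimal, and we use Theorem~\ref{thm:fpras} to build a monitor with a nearly optimal tail (Theorem~\ref{thm:deadline}).
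\end{enumerate}

The optimal error is an affine function of a total variation distance. For HMMs it is \#P-hard to compute exactly~\cite{Kiefer}. Plain sampling gives only an additive approximation, which says nothing once the error is exponentially small. Relative approximations are known for product distributions~\cite{Similarity}. Theorem~\ref{thm:fpras} also contains the approximation scheme of Arenas, Croquevielle, Jayaram and Riveros for counting the words accepted by an NFA~\cite{ACJR}; see~\cite{MdC} for a faster scheme.

Our algorithm is a particle method~\cite{DelMoral} that resamples by sensitivity, in the sense of Langberg and Schulman~\cite{LS}. It groups words by ratios of probabilities, an idea used for product distributions and Markov chains in~\cite{FLL}. The new point is that ratios between \emph{pairs of hidden states} bound the importance of a word for all possible continuations at once.

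Error exponents go back to Chernoff~\cite{Chernoff} and Hoeffding~\cite{Hoeffding}. Their formulas extend to irreducible Markov chains~\cite{Natarajan} and to processes with suitable factorisation or decoupling properties~\cite{HMO,CJPS}. For general HMMs Chernoff's formula is false (Example~\ref{ex:series}), and we give the correct one. To our knowledge, no polynomial-time approximation of these exponents was known for general HMMs. The SPRT is exactly optimal for independent, identically distributed observations~\cite{WW}. For dependent observations, asymptotic optimality is known under convergence or ergodicity assumptions~\cite{Lai,Fuh}.

After the preliminaries in Section~\ref{sec:prelim}, we treat error probabilities in Section~\ref{sec:error}, error exponents in Section~\ref{sec:exponent}, and sequential tests in Section~\ref{sec:seq}. Section~\ref{sec:concl} concludes. The longer proofs are in the appendix.

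\section{Preliminaries}\label{sec:prelim}

Vectors are row vectors, $\|\cdot\|$ is the $l_1$ norm, and $e_i$ is the unit vector of state~$i$. An \emph{HMM} is a triple $(Q,\Sigma,\Psi)$, where $Q$ and $\Sigma$ are finite and $\Psi:\Sigma\to[0,1]^{Q\times Q}$ is such that $\sum_a\Psi(a)$ is stochastic. We extend $\Psi$ to words by multiplication. An initial distribution~$x$ induces a measure $\PP_x$ on $\Sigma^\omega$, under which the prefix $w$ has probability $\PP_x(w):=\|x\Psi(w)\|$. We write $w_n$ for the length-$n$ prefix of an infinite word~$w$. Numbers in the input are rational and encoded in binary.

Two models are given as initial distributions $\pi_1,\pi_2$ of one HMM. We abbreviate $\PP_{\pi_k}$ by $\PP_k$, and the corresponding expectation by~$\EE_k$. Let $m:=|Q|$, let $p$ be the least positive entry of the matrices $\Psi(a)$ and the initial distributions, and let $\kappa:=1+\ln(1/p)$. Positive entries of $\Psi(w)$ are at least $p^{|w|}$. Constants in $O(\cdot)$ are absolute.

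A \emph{test} reads observations, may toss coins, and may stop and output $\pi_1$ or~$\pi_2$. Its \emph{errors} are $\PP_1(\text{output }\pi_2)$ and $\PP_2(\text{output }\pi_1)$. An \emph{$n$-test} always stops after $n$ observations. For $\lambda>0$ define
\[
 Z_n(\lambda)\ :=\ \sum_{w\in\Sigma^n}\min\{\lambda\PP_1(w),\PP_2(w)\}\,.
\]
Thus $1-Z_n(1)$ is the total variation distance between the two distributions on~$\Sigma^n$. By comparing term by term, the errors $\alpha,\beta$ of every $n$-test satisfy
\begin{equation}\label{eq:np}
 \lambda\alpha+\beta\ \ge\ Z_n(\lambda)\,.
\end{equation}
Equality holds for the \emph{likelihood ratio test}, which outputs $\pi_2$ if and only if $\lambda\PP_1(w)\le\PP_2(w)$. The number $Z_n(\lambda)$ is non-increasing in~$n$ and non-decreasing in~$\lambda$, and $Z_n(\lambda)/\lambda$ is non-increasing in~$\lambda$.

The \emph{likelihood ratio} is $L_n:=\PP_1(w_n)/\PP_2(w_n)$. We use two results from~\cite{DK}. First, $\lim_n\frac1n\ln L_n$ exists $\PP_2$-almost surely and lies in a finite subset of $[-\infty,0]$. The values taken with positive probability are the \emph{likelihood exponents}. Second, $\pi_1,\pi_2$ are distinguishable if and only if $0$ is not a likelihood exponent. We denote the largest likelihood exponent by~$-D$, so $D\in[0,\infty]$ describes the runs on which the SPRT is slowest.

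\section{Optimal Error Probabilities}\label{sec:error}

We solve a slightly more general problem. Suppose that $Q$ is partitioned into \emph{classes}, that the HMM starts from~$\pi$, and that after $n$ observations we must guess the class of the current state. The best guess is wrong with probability
\[
 \Err_n:=\sum_{w\in\Sigma^n}\err(\pi\Psi(w))\,,\qquad\text{where}\quad \err(z):=\|z\|-\max_{\text{classes }X}\ \sum_{q\in X}z_q\,.
\]
If the classes are two disjoint copies of an HMM and $\pi=(\lambda\pi_1,\pi_2)/(1+\lambda)$, then $\Err_n=Z_n(\lambda)/(1+\lambda)$. Classification among any number of HMMs is covered in the same way.

\begin{theorem}\label{thm:fpras}
Given an HMM, an initial distribution, a partition of the states, $n$ in unary, and $\epsilon,\delta\in(0,1)$, one can compute a number that lies in $[(1-\epsilon)\Err_n,\,(1+\epsilon)\Err_n]$ with probability at least $1-\delta$. The running time is polynomial in the input size, $1/\epsilon$ and $\ln(1/\delta)$. The same holds for $Z_n(\lambda)$, for any given rational $\lambda>0$.
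\end{theorem}

The algorithm builds the vectors $\pi\Psi(w)$ letter by letter and keeps only a small weighted sample of them. A vector that contributes little to the error now may dominate it later, so we need a measure of importance that is valid for every future.

A \emph{population} $\Pop$ is a finite list of non-zero vectors in $[0,\infty)^Q$. For $i,j\in Q$, possibly equal, and $d\in\mathbb Z$, the \emph{stratum} $(i,j,d)$ consists of the members $z$ with
\[
 0\ <\ 2^d z_i\ \le\ z_j\ <\ 2^{d+1}z_i\,.
\]
The \emph{share} of $z$ in this stratum is $z_i/\sum_{z'}z'_i$, where $z'$ ranges over the stratum. Let $\sigma(z)>0$ be the largest share that $z$ has in any stratum. The shares in a non-empty stratum sum to~$1$, so
\begin{equation}\label{eq:total}
 \sum_{z\in\Pop}\sigma(z)\ \le\ \text{number of non-empty strata}.
\end{equation}

\begin{lemma}\label{lem:share}
For every $z\in\Pop$ and every matrix $M\in[0,\infty)^{Q\times Q}$,
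\[
 \err(zM)\ \le\ 2m^2\,\sigma(z)\sum_{z'\in\Pop}\err(z'M)\,.
\]
\end{lemma}
\begin{proof}
We may assume $\err(zM)>0$. Choose $(i,q)$ to maximise $z_iM_{i,q}$. Then choose $(j,r)$ to maximise $z_jM_{j,r}$ subject to $r$ lying outside the class of~$q$. Put $a:=M_{i,q}$ and $b:=M_{j,r}$. The mass of $zM$ outside the class of $q$ is a sum of at most $m^2$ terms, each at most $bz_j\le az_i$. Hence
\[
 0\ <\ \err(zM)\ \le\ m^2\min\{az_i,bz_j\}\,.
\]
On the other hand, $\err(z'M)\ge\min\{az'_i,bz'_j\}$ for every $z'$, because no class contains both $q$ and~$r$.

Let $\Gamma$ be the stratum $(i,j,d)$ that contains~$z$, and let $c:=\min\{a,2^db\}$. Every $z'\in\Gamma$ satisfies $cz'_i\le\min\{az'_i,bz'_j\}\le2cz'_i$. Therefore
\[
 \err(zM)\ \le\ 2m^2cz_i\ \le\ 2m^2\sigma(z)\sum_{z'\in\Gamma}cz'_i\ \le\ 2m^2\sigma(z)\sum_{z'\in\Gamma}\err(z'M)\,.\qedhere
\]
\end{proof}

The algorithm sets $K:=\lceil40m^2n/\epsilon^2\rceil$, starts with the population $(\pi)$, and repeats the following two steps $n$ times.
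\begin{description}
\item[Extend.] Replace each member $z$ by the non-zero vectors among $z\Psi(a)$, $a\in\Sigma$.
\item[Thin.] Compute $\sigma$ for the extended population. Let $\rho(z)$ be the least element of $\{1,\frac12,\frac14,\ldots\}$ that is at least $\min\{1,K\sigma(z)\}$. Independently for each $z$, replace it by $z/\rho(z)$ with probability $\rho(z)$, and delete it otherwise.
\end{description}
It returns the sum of $\err(z)$ over the final population.

\begin{proof}[Proof sketch for Theorem~\ref{thm:fpras}]
The output is unbiased, since $\err$ is homogeneous. By Lemma~\ref{lem:share}, each round increases the second moment by a factor of at most $1+2m^2/K$. There are only $O(m^2n\kappa)$ non-empty strata, so by~\eqref{eq:total} the population stays small. Appendix~\ref{app:error} has the details.
\end{proof}

We can now compute how many observations are needed. Let $n^*(\alpha,\beta)$ be the least $n$ for which some $n$-test has errors at most $\alpha$ and~$\beta$.

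\begin{corollary}\label{cor:size}
Let $\alpha,\beta,\epsilon,\delta\in(0,1)$ and suppose $n^*(\alpha,\beta)<\infty$. With probability at least $1-\delta$, one can compute $\hat n$ with
\[
 n^*\big((1+\epsilon)\alpha,(1+\epsilon)\beta\big)\ \le\ \hat n\ \le\ n^*(\alpha,\beta)
\]
in time polynomial in the input size, $n^*(\alpha,\beta)$, $1/\epsilon$ and $\ln(1/\delta)$.
\end{corollary}

The next proposition shows two limits of Theorem~\ref{thm:fpras}. Derandomising it would derandomise approximate counting for NFAs. Moreover, it is essential that we approximate a weighted \emph{sum} of the two errors.

\begin{proposition}\label{prop:hard}
\begin{enumerate}
\item Counting the length-$n$ words accepted by an NFA reduces to computing $Z_{n+1}(\lambda)$, and the reduction preserves relative error.
\item It is NP-hard to decide whether the second error of the likelihood ratio test is positive. So it is NP-hard to approximate this error within any factor.
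\end{enumerate}
\end{proposition}

\section{Error Exponents}\label{sec:exponent}

We now let $n$ tend to infinity. For $\tau\in\RR$ we consider
\[
 C(\tau)\ :=\ \lim_{n\to\infty}-\frac1n\ln Z_n(e^{\tau n})\,.
\]
In particular, $C(0)$ is the optimal decay rate of the sum of the two errors, known as the \emph{Chernoff information}.

\subsection{Existence and Approximation}

For $u=(i,j)$ and $v=(i',j')$ in $Q\times Q$, write $u\xrightarrow{w}v$ if $\Psi(w)_{i,i'}>0$ and $\Psi(w)_{j,j'}>0$. Let $G$ be the graph on $Q\times Q$ with an edge from $u$ to $v$ if $u\xrightarrow{a}v$ for some letter~$a$. Call a pair \emph{reachable} if it is reachable in $G$ from $\supp(\pi_1)\times\supp(\pi_2)$. A \emph{component} is a strongly connected component (SCC) of $G$ that is reachable and contains a cycle. For components $R,R'$ write $R\preceq R'$ if $R'$ is reachable from~$R$; this includes $R=R'$. If there is no component, then $Z_n(\lambda)=0$ for $n\ge m^2$, and $C=\infty$. This case can be recognised in polynomial time.

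For $b\ge1$, $s\in[0,1]$ and a component $R$, define
\[
 W_b^{u,v}(s):=\sum_{w\in\Sigma^b:\ u\xrightarrow{w}v}\Psi(w)_{i,i'}^{\,s}\,\Psi(w)_{j,j'}^{\,1-s}\,,\qquad
 W_b^R(s):=\max_{u,v\in R}W_b^{u,v}(s)\,.
\]
We show in Appendix~\ref{app:exponent} that $\psi_R(s):=\lim_b\frac1b\ln W_b^R(s)$ exists.

\begin{theorem}\label{thm:exponent}
Suppose there is a component.
\begin{enumerate}
\item The limit $C(\tau)$ exists for all $\tau\in\RR$, and
\[
 -C(\tau)\ =\ \max_{R\preceq R'}\ \min_{s\in[0,1]}\ \big(\tau s+\max\{\psi_R(s),\psi_{R'}(s)\}\big)\,.
\]
\item For all $\tau$ and all $n\ge m^4$,
\[
 \Big|\frac1n\ln Z_n(e^{\tau n})+C(\tau)\Big|\ =\ O\Big(\frac{m^2\kappa\ln(2n)}{\sqrt n}\Big)\,.
\]
\item Given a rational $\tau$ and $\epsilon,\delta\in(0,1)$, one can compute $C(\tau)$ up to an additive error~$\epsilon$, with probability at least $1-\delta$, in time polynomial in the input size, $1/\epsilon$ and $\ln(1/\delta)$.
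\end{enumerate}
\end{theorem}

\begin{proof}[Proof sketch]
Cut a word into blocks of length~$b$. Its most likely explanations under the two models pass together through a chain of components. This gives an upper bound on $Z_n$ in terms of the $W_b^R$. For the lower bound we choose two sets of blocks by the minimax theorem and join such blocks by short paths in~$G$. Joining blocks in this way is standard for irreducible families of matrices~\cite{FL}. The bounds meet because in $G$ there is always a connecting word of length less than~$m^2$, whatever the mixing times are. Part~3 follows from part~2 and Theorem~\ref{thm:fpras}.
\end{proof}

The function $C$ determines the whole trade-off between the two errors.

\begin{corollary}
Let $r_1,r_2\ge0$. If $r_2<C(r_1-r_2)$, then for all large $n$ some $n$-test has errors at most $e^{-r_1n}$ and $e^{-r_2n}$. If $r_2>C(r_1-r_2)$, then for all large $n$ no $n$-test has.
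\end{corollary}
\begin{proof}
Apply \eqref{eq:np} and its equality case with $\lambda=e^{(r_1-r_2)n}$.
\end{proof}

\begin{example}\label{ex:series}
Consider the following HMM, with $\pi_1=e_{q_1}$ and $\pi_2=e_{q_2}$.
\[
\begin{array}{lllll}
 q_1\xrightarrow{\frac12a}q_1, & q_1\xrightarrow{\frac12\#}q_3, & q_3\xrightarrow{\frac14a,\,\frac14b}q_3, & q_3\xrightarrow{\frac12\#}q_5, & q_5\xrightarrow{1a}q_5,\\[2mm]
 q_2\xrightarrow{\frac14a,\,\frac14b}q_2, & q_2\xrightarrow{\frac12\#}q_4, & q_4\xrightarrow{\frac12a}q_4, & q_4\xrightarrow{\frac12\#}q_6, & q_6\xrightarrow{1b}q_6.
\end{array}
\]
The components are $R=\{(q_1,q_2)\}$ and $R'=\{(q_3,q_4)\}$, with $\psi_R(s)=-(2-s)\ln2$ and $\psi_{R'}(s)=-(1+s)\ln2$. As $R\preceq R'$, we get $C(0)=\frac32\ln2$. The most confusing words are of the form $a^k\#a^k$ and use both components.

Now place the components side by side. Redirect the $\#$-transitions of $q_1,q_2$ to $q_5,q_6$, and add two initial states that move to $q_1,q_2$ on~$a$ and to $q_3,q_4$ on~$b$, with probability $\frac12$ each. Then $C(0)=2\ln2$.

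In both HMMs, $\frac1n\ln\sum_w\PP_1(w)^s\PP_2(w)^{1-s}$ tends to $\max\{\psi_R(s),\psi_{R'}(s)\}$. Chernoff's formula minimises this limit over~$s$ and yields $\frac32\ln2$ both times. So no formula in terms of this limit alone can be correct for all HMMs.
\end{example}

\subsection{Likelihood Exponents}

By Theorem~\ref{thm:exponent}.1, if $C$ is finite then it is non-increasing and $1$-Lipschitz. It reaches~$0$ exactly at the slowest likelihood exponent.

\begin{theorem}\label{thm:zero}
For all $\tau\in\RR$ we have $C(\tau)>0$ if and only if $\tau<D$. In particular, $\pi_1,\pi_2$ are distinguishable if and only if $C(0)>0$.
\end{theorem}

Hence every true bound $D>\tau$ can be confirmed, with high probability, in time polynomial in the input size and $1/C(\tau)$: evaluate $C(\tau)$ with $\epsilon=\frac12,\frac14,\ldots$ and summable failure probabilities, until the estimate exceeds~$\epsilon$. This also locates the source of the PSPACE-hardness in~\cite{DK}. The function $C$ is easy to approximate, but it can be tiny on a long interval before it vanishes.

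\section{Sequential Tests}\label{sec:seq}

For $\alpha\in(0,1)$ and $\beta\in[0,1)$, the SPRT stops at time
\[
 N_{\alpha,\beta}\ :=\ \min\{n\mid L_n\le\alpha\text{ or }L_n\ge1/\beta\}\,.
\]
It outputs $\pi_2$ in the first case and $\pi_1$ in the second. For $\beta=0$ we omit the second case. By a change of measure, its errors are at most $\alpha$ and~$\beta$.

\subsection{Expected Running Time}

\begin{theorem}\label{thm:sprt}
Let $\pi_1,\pi_2$ be distinguishable. There is a number $c$, bounded by a polynomial in $m$, $\kappa$ and $1/C(0)$, with the following property. For all $\alpha,\beta$ and every test with errors at most $\alpha,\beta$ and stopping time~$T$,
\[
 \EE_2[N_{\alpha,\beta}]\ \le\ \EE_2[T]+c\,\big(1+\beta\ln\tfrac1\alpha\big)\,.
\]
For $\beta>0$ the symmetric statement holds for~$\EE_1$.
\end{theorem}

So if, for instance, $\alpha=\beta$, then the SPRT is within $2c$ observations of the optimum under both models, however small $\alpha$ is. It does not matter how many likelihood exponents there are. The proof compares the two stopping times in the manner of Lorden~\cite{Lorden}. Theorem~\ref{thm:exponent} supplies the required bound on the remaining time, uniformly over all histories.

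\subsection{Distribution of the Running Time}

We have $\PP_2(N_{\alpha,\beta}>n)\le\PP_2(L_n>\alpha)\le Z_n(1/\alpha)$, so Theorem~\ref{thm:fpras} lets us compute tail bounds for the SPRT. It also lets us improve on the SPRT. A \emph{monitor of level $\alpha$} is a possibly randomised stopping time $T$, the time of an alarm, with $\PP_1(T<\infty)\le\alpha$. Under $\PP_2$ the alarm should come early. For example, $N_{\alpha,0}$ is a monitor of level~$\alpha$.

\begin{theorem}\label{thm:deadline}
Given $\alpha,\delta\in(0,1)$, a randomised algorithm computes thresholds $\lambda_1,\lambda_2,\ldots$, each $\lambda_n$ in time polynomial in the input size, $n$ and $\ln(1/\delta)$, such that the following holds with probability at least $1-\delta$. The stopping time
\[
 T\ :=\ \min\{n\ge1\mid\lambda_n\PP_1(w_n)\le\PP_2(w_n)\}
\]
is a monitor of level~$\alpha$. For every $n\ge1$ and every monitor $T'$ of level $\frac{\alpha}{4n(n+1)}$,
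\[
 \PP_2(T>n)\ \le\ 8\,\PP_2(T'>n)\,.
\]
\end{theorem}
\begin{proof}
Let $\alpha_n:=\frac{\alpha}{n(n+1)}$. Consider the powers of~$2$ from the last one that is at most $p^{n+1}$ to the first one that is at least $2/\alpha_n$. For each such $\lambda$ use Theorem~\ref{thm:fpras} to compute $\hat Z_n(\lambda)\in[Z_n(\lambda),2Z_n(\lambda)]$, with total failure probability at most $\frac{\delta}{n(n+1)}$. Suppose no estimate fails. Let $\lambda_n$ be the least of these $\lambda$ with $\hat Z_n(\lambda)\le\lambda\alpha_n$. It exists because $Z_n\le1$.

By the equality case of~\eqref{eq:np}, we have $\PP_1(T=n)\le Z_n(\lambda_n)/\lambda_n\le\alpha_n$ and $\PP_2(T>n)\le\lambda_n\alpha_n$. As $\sum_n\alpha_n=\alpha$, the monitor has level~$\alpha$.

If $\lambda_n$ is the smallest candidate, then the stopping condition at time $n$ holds whenever $\PP_2(w_n)>0$, so $\PP_2(T>n)=0$. Otherwise $\mu:=\lambda_n/2$ was rejected, so $Z_n(\mu)>\mu\alpha_n/2$. Apply~\eqref{eq:np} to the $n$-test that outputs $\pi_2$ if and only if $T'\le n$. This gives
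\[
 \PP_2(T'>n)\ \ge\ Z_n(\mu)-\mu\alpha_n/4\ >\ \lambda_n\alpha_n/8\,.\qedhere
\]
\end{proof}

The competitor $T'$ may be designed for the single deadline~$n$, whereas $T$ serves all deadlines.

\begin{example}
Take the HMM from the introduction and fix~$\alpha$. Under $\PP_2$, $\ln L_n$ is a random walk that goes up with probability~$\frac14$. Counting the paths that stay non-negative and return to~$0$ gives $\PP_2(N_{\alpha,0}>n)\ge(\sqrt3/2)^{n+o(n)}$. Let $T'$ raise an alarm at time $n$ if there were fewer than $\frac34n-n^{2/3}$ letters~$a$. For large $n$ it has the level required in Theorem~\ref{thm:deadline}. Hence $\PP_2(T>n)\le(1/\sqrt3)^{n+o(n)}$, which is exponentially smaller.
\end{example}

\section{Conclusions}\label{sec:concl}

For arbitrary HMMs, the optimal error probabilities, the optimal error exponents and nearly optimal monitors can be computed approximately in randomised polynomial time, and the SPRT is optimal in expectation up to an additive constant. The error exponents thus give a measure of distinguishability that is exact in an operational sense and also tractable.

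We have not given a polynomial-time approximation of the likelihood exponents themselves; by~\cite{DK}, there is none unless $\mathrm{PSPACE}=\mathrm{BPP}$. Our approximation of $C$ is additive, so it gives little information when $C$ is exponentially small. We leave open whether the algorithms can be made deterministic, and whether the \emph{exactly} optimal expected running time can be approximated within $\epsilon$ in time polynomial in~$1/\epsilon$ and that running time.

\appendix

\section{Proofs from Section~\ref{sec:error}}\label{app:error}

\subsection{Proof of Theorem~\ref{thm:fpras}}

The case $n=0$ is trivial, so let $n\ge1$.

\paragraph{Accuracy.}
Let $\Pop_t$ be the population after $t$ rounds. Define
\[
 F_t(z):=\sum_{w\in\Sigma^{n-t}}\err(z\Psi(w))\,,\qquad X_t:=\sum_{z\in\Pop_t}F_t(z)\,.
\]
Then $X_0=\Err_n$, and $X_n$ is the output. Condition on $\Pop_t$, and let $\Pop'$ be its extension. Since $F_t(z)=\sum_aF_{t+1}(z\Psi(a))$, we have $\sum_{z\in\Pop'}F_{t+1}(z)=X_t$. Summing Lemma~\ref{lem:share} over the matrices $M=\Psi(w)$ with $w\in\Sigma^{n-t-1}$ gives
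\[
 F_{t+1}(z)\ \le\ 2m^2\sigma(z)X_t\qquad\text{for all }z\in\Pop'.
\]
As $F_{t+1}(z/\rho)=F_{t+1}(z)/\rho$, we have $\EE[X_{t+1}\mid\Pop_t]=X_t$. Members with $\rho(z)=1$ contribute no variance, and all others have $\rho(z)\ge K\sigma(z)$. So
\[
 \mathrm{Var}(X_{t+1}\mid\Pop_t)\ \le\sum_{z\in\Pop':\,\rho(z)<1}\frac{F_{t+1}(z)^2}{K\sigma(z)}\ \le\ \frac{2m^2}{K}X_t^2\,.
\]
It follows that $\EE[X_n]=X_0$ and
\[
 \EE[X_n^2]\ \le\ \Big(1+\frac{\epsilon^2}{20n}\Big)^nX_0^2\ \le\ \Big(1+\frac{\epsilon^2}{10}\Big)X_0^2\,.
\]
By Chebyshev's inequality, $|X_n-X_0|\le\epsilon X_0$ with probability at least $\frac9{10}$.

\paragraph{Population size.}
Every member has the form $2^k\pi\Psi(w)$ with $k\ge0$ and $|w|\le n$. The positive entries of $\pi\Psi(w)$ lie in $[p^{n+1},1]$. So there are at most
\[
 S\ :=\ m^2\big(2(n+1)\lceil\log_2(1/p)\rceil+3\big)
\]
non-empty strata. We have $\rho(z)\le2K\sigma(z)$, so by~\eqref{eq:total} the expected size of $\Pop_t$ is at most $2KS$ for $t\ge1$. We abort and return~$0$ as soon as $\sum_{t\ge1}|\Pop_t|$ exceeds $20nKS$. By Markov's inequality this happens with probability at most $\frac1{10}$.

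\paragraph{Bit size.}
Suppose that an extended population has $J$ members and that their largest exponent is~$k^*$. Let $z$ have exponent~$k$, and let $z_i>0$. Its share in the stratum $(i,i,0)$ is at least $2^{k-k^*}p^{n+1}/J$. So if $z$ is kept, its new exponent is at most $k^*+\log_2(J/p^{n+1})$. Hence all exponents stay polynomially bounded. Each round can then be carried out exactly in polynomial time, using fair coins.

One run succeeds with probability at least $\frac45$. The median of $O(\ln(2/\delta))$ independent runs succeeds with probability at least $1-\delta$. \qed

\subsection{Proof of Corollary~\ref{cor:size}}

The error pairs of $n$-tests form a compact convex set. By separation and~\eqref{eq:np}, some $n$-test has errors at most $\alpha,\beta$ if and only if
\begin{equation}\label{eq:feasible}
 Z_n(\lambda)\ \le\ \lambda\alpha+\beta\qquad\text{for all }\lambda>0\,.
\end{equation}
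Since $Z_n(\lambda)\le\min\{\lambda,1\}$, the inequality is automatic outside $[\beta,1/\alpha]$. Let $\eta:=\epsilon/8$, and cover this interval by the grid of points $\beta(1+\eta)^j$.

For $n=0,1,\ldots$, estimate $Z_n$ at the grid points with relative error~$\eta$ and total failure probability $\frac{\delta}{(n+1)(n+2)}$. Return the first $n$ for which all estimates are at most $(1+\eta)(\lambda\alpha+\beta)$.

Suppose no estimate fails. If \eqref{eq:feasible} holds, then $n$ passes. Conversely, let $n$ pass. Since $Z_n(\lambda)/\lambda$ is non-increasing, $Z_n$ grows by a factor of at most $1+\eta$ between consecutive grid points. So for all $\lambda$,
\[
 Z_n(\lambda)\ \le\ \frac{(1+\eta)^2}{1-\eta}(\lambda\alpha+\beta)\ \le\ (1+\epsilon)(\lambda\alpha+\beta)\,.
\]
This is~\eqref{eq:feasible} for the errors $(1+\epsilon)\alpha$ and $(1+\epsilon)\beta$. \qed

\subsection{Proof of Proposition~\ref{prop:hard}}

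1. Add to the NFA a sink and fresh letters $\bot,\$$. Give every state, including the sink, a $\bot$-transition to the sink. Give every accepting state a $\$$-transition to the sink. Let each state choose uniformly among its transitions, and let $\pi_1$ be uniform on the initial states. Let $\pi_2$ emit $n$ uniformly random letters of the original alphabet~$\Sigma$, and then $\$$ forever. For $w\in\Sigma^n$ we have $\PP_1(w\$)>0$ if and only if $w$ is accepted. So for $\lambda=p^{-(n+2)}$, the number of accepted words is $|\Sigma|^nZ_{n+1}(\lambda)$.

2. The reduction is similar in spirit to the hardness proof for the most likely word in~\cite{LP}. Take a 3-CNF formula with $n$ variables and $k$ clauses, each on three distinct variables. Let $\pi_2$ emit uniformly random bits. Let $\pi_1$ choose a clause uniformly and then emit a uniformly random assignment that satisfies it. This needs $O(kn)$ states. If $w\in\{0,1\}^n$ satisfies exactly $j$ clauses, then $\PP_1(w)/\PP_2(w)=\frac{8j}{7k}$. For $\lambda=\frac{7k}{8k-4}$, the likelihood ratio test therefore outputs $\pi_1$ exactly on the satisfying assignments. \qed

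\section{Proofs from Section~\ref{sec:exponent}}\label{app:exponent}

\subsection{Proof of Theorem~\ref{thm:exponent}}

\paragraph{The functions $\psi_R$.}
By H\"older's inequality, $W_b^{u,v}(s)\le1$ for all pairs $u,v$. A component $R$ contains a walk of every length, so $W_b^R(s)\ge p^b$. The function $\frac1b\ln W_b^R$ is a maximum of normalised logarithms of sums of exponentials. It is convex and $\kappa$-Lipschitz, since positive entries of $\Psi(w)$ lie in $[p^b,1]$ for $w\in\Sigma^b$.

An entry of $\Psi(ww')$ is at most $m$ times the largest of the $m$ products that sum to it. For two positive entries leading from $u\in R$ to $v\in R$, the two maximising intermediate states form a pair in~$R$. There are at most $m^2$ such pairs, so $W_{b+b'}^R\le m^3W_b^RW_{b'}^R$. By Fekete's lemma, $\psi_R(s)$ exists and
\begin{equation}\label{eq:fekete}
 \psi_R(s)\ \le\ \tfrac1b\ln\big(m^3W_b^R(s)\big)\qquad\text{for all }b\,.
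\end{equation}
By the Lipschitz bound, the convergence to $\psi_R$ is uniform in~$s$.

Fix $\tau$ and put
\[
 \Phi_b\ :=\ \max_{R\preceq R'}\ \min_{s\in[0,1]}\Big(\tau s+\frac1b\ln\max\{W_b^R(s),W_b^{R'}(s)\}\Big)\,.
\]
We prove that for $n\ge m^2b$,
\begin{equation}\label{eq:main}
 \Big|\frac1n\ln Z_n(e^{\tau n})-\Phi_b\Big|\ =\ O\Big(m^2\kappa\Big(\frac{\ln(2b)}{b}+\frac bn\Big)\Big)\,.
\end{equation}
Write $\lambda:=e^{\tau n}$.

\paragraph{Upper bound.}
Let $k:=\lfloor n/b\rfloor\ge m^2$. Then $Z_n(\lambda)\le Z_{kb}(\lambda)$. Consider a word $w=w^1\cdots w^k$, with blocks $w^t\in\Sigma^b$, that has positive probability under both models. Choose states $i_0,\ldots,i_k$ to maximise $(\pi_1)_{i_0}\prod_t\Psi(w^t)_{i_{t-1},i_t}$. Choose $j_0,\ldots,j_k$ likewise for~$\pi_2$. We call the sequence of pairs $u_t:=(i_t,j_t)$ the \emph{skeleton} of~$w$. For every $s\in[0,1]$,
\[
 \min\{\lambda\PP_1(w),\PP_2(w)\}\ \le\ m^{k+1}\lambda^s\prod_{t=1}^k\Psi(w^t)_{i_{t-1},i_t}^{\,s}\,\Psi(w^t)_{j_{t-1},j_t}^{\,1-s}\,.
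\]
So the words with a given skeleton contribute at most $m^{k+1}\lambda^s\prod_tW_b^{u_{t-1},u_t}(s)$ to $Z_{kb}(\lambda)$. Here we may choose $s$ depending on the skeleton.

The skeleton lies on a walk in $G$ that starts in a reachable pair. For all but at most $m^2-1$ indices $t$, the pairs $u_{t-1},u_t$ lie in the same SCC, which is then a component. These components form a non-empty chain $\mathcal C$ with respect to~$\preceq$. Let $\omega(s):=\max_{R\in\mathcal C}W_b^R(s)\in[p^b,1]$. Then
\[
 \prod_tW_b^{u_{t-1},u_t}(s)\ \le\ \omega(s)^{k-m^2+1}\ \le\ \omega(s)^{n/b}\,p^{-bm^2}\,.
\]
For $R\in\mathcal C$, the set $\{s\mid\tau s+\frac1b\ln W_b^R(s)\le\Phi_b\}$ is a closed interval, by convexity. Any two of these intervals intersect, by the definition of~$\Phi_b$. So they have a common point~$s$, and for this $s$ we have $\lambda^s\omega(s)^{n/b}\le e^{n\Phi_b}$. There are at most $m^{2(k+1)}$ skeletons. Therefore
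\[
 \ln Z_n(\lambda)\ \le\ n\Phi_b+3(k+1)\ln m+bm^2\kappa\,.
\]

\paragraph{Lower bound.}
Fix $R\preceq R'$ attaining the maximum in~$\Phi_b$. A \emph{type} $t$ consists of two integers $x_t,y_t$ and two pairs $u=(i,j)$, $v=(i',j')$ that are both in $R$ or both in~$R'$. The \emph{words of type $t$} are the $w\in\Sigma^b$ with $u\xrightarrow{w}v$ and
\[
 \lfloor\ln\Psi(w)_{i,i'}\rfloor=x_t\,,\qquad\lfloor\ln\Psi(w)_{j,j'}\rfloor=y_t\,.
\]
Let $n_t$ be their number. We consider only types with $n_t\ge1$; for these, $x_t,y_t\in[-b\kappa,0]$. Put
\[
 A_t:=\tau b+\ln n_t+x_t\,,\qquad B_t:=\ln n_t+y_t\,,\qquad\eta:=1+2\ln(b\kappa+1)\,.
\]
For given $u,v$ there are at most $(b\kappa+1)^2$ types. Splitting $W_b^{u,v}(s)$ by type gives
\[
 b\Phi_b-\eta\ \le\ \min_{s\in[0,1]}\max_t\big(sA_t+(1-s)B_t\big)\,.
\]
The right-hand side is the value of a matrix game in which the minimiser has two pure strategies. By the minimax theorem the maximiser has an optimal mixed strategy, and it can be chosen with at most two pure strategies in its support. So there are types $t,t'$ and $\mu\in[0,1]$ with
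\begin{equation}\label{eq:mix}
 \min\{\mu A_t+(1-\mu)A_{t'},\ \mu B_t+(1-\mu)B_{t'}\}\ \ge\ b\Phi_b-\eta\,.
\end{equation}
We name them so that the component of $t'$ is reachable from that of~$t$.

Let $k:=\lceil\mu n/b\rceil$ and $k':=\lceil(1-\mu)n/b\rceil$. Form all words consisting of $k$ words of type~$t$ followed by $k'$ words of type~$t'$, with a fixed connecting word of length less than $m^2$ before each of them. The first connecting word leads in $G$ from $\supp(\pi_1)\times\supp(\pi_2)$ to the start pair of the first block. Each later one leads from the end pair of a block to the start pair of the next.

We obtain $n_t^kn_{t'}^{k'}$ distinct words of a common length $n'\ge n$. With $\theta:=p^{m^2(n/b+2)}$, each of them satisfies
\[
 \PP_1(w)\ge\theta\,e^{kx_t+k'x_{t'}}\,,\qquad\PP_2(w)\ge\theta\,e^{ky_t+k'y_{t'}}\,.
\]
Since $Z_n(\lambda)\ge Z_{n'}(\lambda)$, we get
\[
 \ln Z_n(\lambda)\ \ge\ \ln\theta+\min\big\{\tau n+k(\ln n_t+x_t)+k'(\ln n_{t'}+x_{t'}),\ kB_t+k'B_{t'}\big\}\,.
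\]
The four numbers multiplied by $k$ or $k'$ here are at least $-b\kappa$. So replacing $k,k'$ by $\mu n/b$ and $(1-\mu)n/b$ increases the minimum by at most $2b\kappa$. By~\eqref{eq:mix},
\[
 \ln Z_n(\lambda)\ \ge\ n\Phi_b-\frac nb\,\eta-m^2\kappa\Big(\frac nb+2\Big)-2b\kappa\,.
\]
Together with the upper bound this proves~\eqref{eq:main}.

\paragraph{Conclusion.}
As $b\to\infty$, the number $\Phi_b$ tends to the right-hand side of the formula in part~1. Letting first $n$ and then $b$ tend to infinity in~\eqref{eq:main} proves part~1. Letting only $n$ tend to infinity gives $|C(\tau)+\Phi_b|=O(m^2\kappa\ln(2b)/b)$. Combining this with~\eqref{eq:main} for $b=\lfloor\sqrt n\rfloor$ proves part~2.

For part~3, let $\bar\kappa$ be an integer with $\kappa\le\bar\kappa\le\kappa+2$. The $\psi_R$ are $\kappa$-Lipschitz. So by part~1, $C(\tau)$ is constant for $\tau\ge\bar\kappa$, and $C(\tau)+\tau$ is constant for $\tau\le-\bar\kappa$. We may thus assume $|\tau|\le\bar\kappa$. Choose $n\ge m^4$, polynomial in $m$, $\kappa$ and $1/\epsilon$, such that the error in part~2 is at most $\epsilon/2$ and $n\ge8/\epsilon$. Choose a power of two $\lambda$ within a factor $2$ of $e^{\tau n}$; it has polynomially many bits. Then $Z_n(\lambda)$ is within a factor $2$ of $Z_n(e^{\tau n})$. Estimate $Z_n(\lambda)$ within a factor $2$ by Theorem~\ref{thm:fpras}, and return $-\frac1n$ times the logarithm of the estimate, rounded to precision $\epsilon/4$. \qed

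\subsection{Proof of Theorem~\ref{thm:zero}}

If there is no component, then $C=\infty$ and $L_{m^2}=0$ holds $\PP_2$-almost surely, so $D=\infty$. Now suppose there is a component.

We have $Z_n(e^{\tau n})=\EE_2[\min\{e^{\tau n}L_n,1\}]$. If $\tau>D$, then $e^{\tau n}L_n\to\infty$ with positive probability, so $C(\tau)=0$. By continuity also $C(D)=0$ if $D<\infty$.

Let $\tau<D$. For a reachable pair $(i,j)$ put $\xi_b:=\PP_{e_i}(w_b)/\PP_{e_j}(w_b)$. We claim that
\begin{equation}\label{eq:pair}
 \limsup_{b\to\infty}\tfrac1b\ln\xi_b\ \le\ -D\qquad\PP_{e_j}\text{-almost surely}.
\end{equation}
Choose a word $v$ with $(\pi_1\Psi(v))_i>0$ and $(\pi_2\Psi(v))_j>0$. If $w$ has law $\PP_{e_j}$, then the law of $vw$ is absolutely continuous with respect to~$\PP_2$. So almost surely $\lim_b\frac1b\ln(\PP_1(vw_b)/\PP_2(vw_b))\le-D$. Moreover,
\[
 \xi_b\ \le\ \frac{1}{(\pi_1\Psi(v))_i}\cdot\frac{\PP_1(vw_b)}{\PP_2(vw_b)}\cdot\frac{\PP_2(vw_b)}{\PP_{e_j}(w_b)}\,.
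\]
The last factor is a non-negative supermartingale under $\PP_{e_j}$, hence almost surely bounded. This proves~\eqref{eq:pair}.

Choose $\tau'\in(\tau,D)$ and $k>0$ with $k(\tau'-\tau)>3\ln m+1$. For $b\ge2k$ let $s:=k/b$. The expectation of $\xi_b$ under $\PP_{e_j}$ is at most~$1$. By Jensen's inequality the variables $\xi_b^{k/b}$ have second moment at most~$1$, so they are uniformly integrable. By~\eqref{eq:pair}, the limit superior of their expectations is at most $e^{-k\tau'}$.

For every pair $u'$, the sum $W_b^{(i,j),u'}(s)$ is at most the expectation of $\xi_b^s$. So for some large $b$ we have $W_b^R(s)\le e^{1-k\tau'}$ for all components~$R$. By~\eqref{eq:fekete},
\[
 \tau s+\psi_R(s)\ \le\ \frac{k\tau+3\ln m+1-k\tau'}{b}\ <\ 0\qquad\text{for all }R\,.
\]
Theorem~\ref{thm:exponent}.1 now gives $C(\tau)>0$. The last claim holds because distinguishability is equivalent to $D>0$. \qed

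\section{Proofs from Section~\ref{sec:seq}}

\subsection{Proof of Theorem~\ref{thm:sprt}}

Write $N:=N_{\alpha,\beta}$ and $C:=C(0)$. By Theorem~\ref{thm:zero} we have $C>0$. If $C=\infty$, then $N\le m^2$ holds $\PP_2$-almost surely, and we take $c:=m^2$. So let $C<\infty$. By Theorem~\ref{thm:exponent}.2 there is an integer $n_0$, polynomial in $m$, $\kappa$ and $1/C$, with
\[
 m^2p^{-m^2}Z_n(1)\ \le\ e^{-Cn/2}\qquad\text{for all }n\ge n_0\,.
\]

\paragraph{A bound for all histories.}
A reachable pair $(i,j)$ is reached by a word $v$ of length less than~$m^2$. Restricting $Z_{n+|v|}(1)$ to the words that begin with $v$ shows that
\[
 \sum_{w\in\Sigma^n}\min\{\PP_{e_i}(w),\PP_{e_j}(w)\}\ \le\ p^{-m^2}Z_{n+|v|}(1)\ \le\ p^{-m^2}Z_n(1)\,.
\]
Take a finite history that has positive probability under both models. Let $x,y$ be the conditional distributions of the current state under $\pi_1,\pi_2$. All pairs in $\supp(x)\times\supp(y)$ are reachable. For non-negative numbers, $\min\{\sum_ia_i,\sum_jb_j\}\le\sum_{i,j}\min\{a_i,b_j\}$. Hence
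\begin{equation}\label{eq:uniform}
 \sum_{w\in\Sigma^n}\min\{\PP_x(w),\PP_y(w)\}\ \le\ e^{-Cn/2}\qquad\text{for all }n\ge n_0\,.
\end{equation}

\paragraph{Comparison with another test.}
We may assume $\EE_2[T]<\infty$. Condition on the observations and coin tosses up to time~$T$, and suppose $N>T$. Then $\alpha<L_T<1/\beta$, reading $1/0$ as~$\infty$. Put $t:=\ln(L_T/\alpha)>0$, and let $x,y$ be as above. If $N>T+n$, then the next $n$ letters $w$ satisfy $\PP_y(w)<e^t\PP_x(w)$, and hence $\PP_y(w)\le e^t\min\{\PP_x(w),\PP_y(w)\}$. By~\eqref{eq:uniform}, the conditional probability of $N>T+n$ is at most $e^{t-Cn/2}$ for $n\ge n_0$. Summing over~$n$, the conditional expectation of $N-T$ is at most
\[
 n_0+\Big\lceil\frac{2t}{C}\Big\rceil+\frac1{1-e^{-C/2}}\ \le\ n_0+2+\frac{2t+2}{C}\,.
\]

It remains to bound the expectation of $t$ on the event $N>T$. Let $O_k$ be the event that the test outputs~$\pi_k$. Since $t\le L_T/\alpha$, a change of measure gives
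\[
 \EE_2[t;\ N>T,\ O_2]\ \le\ \frac1\alpha\,\EE_2[L_T;\ O_2]\ \le\ \frac{\PP_1(O_2)}{\alpha}\ \le\ 1\,.
\]
If $\beta=0$, then $O_1$ is a $\PP_2$-null set. Otherwise $t\le\ln\frac1{\alpha\beta}$ on the event $N>T$, so
\[
 \EE_2[t;\ N>T,\ O_1]\ \le\ \beta\ln\frac1{\alpha\beta}\ \le\ 1+\beta\ln\frac1\alpha\,.
\]
Altogether,
\[
 \EE_2[N]\ \le\ \EE_2[T]+n_0+2+\frac{6+2\beta\ln(1/\alpha)}{C}\,,
\]
so $c:=n_0+2+6/C$ has the required property. The symmetric statement follows by exchanging the two models, which does not change $Z_n(1)$ or~$C$. \qed

\end{document}
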